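\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\setcond}[2]{\left\{#1 \, : \, #2 \right\}}

\newtheoremstyle{scthm}{\topsep}{\topsep}{\itshape}{}{\scshape}{.}{.5em}{}
\newtheoremstyle{screm}{\topsep}{\topsep}{}{}{\scshape}{.}{.5em}{}
\theoremstyle{scthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{screm}
\newtheorem{remark}[theorem]{Remark}

\title{\textsc{Notions of maximality for integral lattice-free polyhedra:\\ polytopes without blocked facets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An integral lattice-free polytope in $\R^d$ is $\Z^d$-maximal if no integral point can be added to it without destroying lattice-freeness. It is $\R^d$-maximal if no point at all can be added, which happens exactly when each facet is blocked, that is, has an integral point in its relative interior. The two notions agree for $d\le 3$ (Averkov, Kr\"umpelmann and Weltge) and differ for $d\ge4$ (Nill and Ziegler).

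The previously known $\Z^d$-maximal polytopes are integer hulls of polytopes whose facets are blocked in a strong sense. Averkov (2018) asked whether there are others, and whether there are any without a blocked facet. We answer both questions. Other examples exist if and only if $d\ge 4$, and examples with no blocked facet exist for every $d\ge5$. For large odd $d$ we even construct $\Z^d$-maximal polytopes whose only integral points are their $2d+2$ vertices, and we show that fewer integral points are impossible. Whether some facet must be blocked for $d=4$ remains open.
\end{abstract}

\noindent\emph{2020 Mathematics Subject Classification:} 52B20, 52C07, 90C11

\smallskip
\noindent\emph{Keywords:} blocked facets; continuants; cutting planes; integral polyhedra; lattice-free sets

\section{Introduction}

A $d$-dimensional convex set $P\subseteq\R^d$ is \emph{lattice-free} if no point of $\Z^d$ lies in its interior. Given $X\subseteq\R^d$, such a set is \emph{$X$-maximal} if $\conv(P\cup\{x\})$ has an interior integral point whenever $x\in X\setminus P$. A polytope is \emph{integral} if its vertices belong to $\Z^d$. Throughout, a \emph{$\Z^d$-maximal polytope} means a $\Z^d$-maximal integral lattice-free polytope.

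A facet is \emph{blocked} if its relative interior meets $\Z^d$. By a theorem of Lov\'asz \cite{Lov89}, a lattice-free polytope is $\R^d$-maximal exactly when all its facets are blocked. Averkov, Kr\"umpelmann and Weltge \cite[Theorem~1]{AKW17} proved that every $\Z^3$-maximal integral lattice-free polyhedron is $\R^3$-maximal, and the same is easily seen for $d\le2$. For each $d\ge4$, Nill and Ziegler \cite{NZ11} found a $\Z^d$-maximal polytope in which one of the $d+2$ facets is not blocked. Averkov \cite{Ave18} later produced super-exponentially many polytopes that are $\Z^d$-maximal but not $\R^d$-maximal.

These examples all owe their maximality to blocked facets. Following \cite{Ave18}, a lattice-free polytope $Q$ is \emph{strongly blocked} if, for each facet $F$, the set $\conv(F\cap\Z^d)$ has dimension $d-1$ and has an integral point in its relative interior. The \emph{integer hull} $\conv(Q\cap\Z^d)$ is then $\Z^d$-maximal. Observing that all known $\Z^d$-maximal polytopes arise in this way, Averkov closed \cite{Ave18} with two questions. Is there a $\Z^d$-maximal polytope that is not the integer hull of a strongly blocked polytope? Is there one with no blocked facet at all? In other words, does any part of the theorem of \cite{AKW17} survive in higher dimensions? Our main result answers the second, stronger question.

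\begin{theorem}\label{thm:main}
For every $d\ge5$ there is a $\Z^d$-maximal polytope none of whose facets is blocked. For $d\neq6$ it can be chosen so that all its integral points lie on $d+1$ of its edges.
\end{theorem}

For the first question we determine the exact range of dimensions.

\begin{theorem}\label{thm:range}
The following statements are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $d\le3$.
\item Every $\Z^d$-maximal polytope is the integer hull of a strongly blocked lattice-free polytope.
\item Every $\Z^d$-maximal polytope has at least $d+1$ blocked facets.
\end{enumerate}
\end{theorem}

In high dimensions, $\Z^d$-maximality need not force an integral point into the relative interior of any face of positive dimension.

\begin{theorem}\label{thm:empty}
For $d\ge3$, every $\Z^d$-maximal polytope contains at least $2d+2$ integral points. For every sufficiently large odd $d$ there is a $\Z^d$-maximal polytope with $2d+2$ vertices and no other integral points.
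\end{theorem}

Integral lattice-free polyhedra generate cutting planes that converge finitely to the mixed-integer hull \cite{DW12}, and the $\Z^d$-maximal ones are those needed for this purpose; see \cite[Section~1]{AKW17}. In each dimension there are finitely many of them up to unimodular equivalence \cite{AWW11,NZ11}. The enumeration for $d=3$ in \cite{AWW11} proceeds through blocked facets. Theorem~\ref{thm:range} shows that for $d\ge4$ this approach misses some of the polytopes, even if one admits non-integral strongly blocked polytopes and passes to their integer hulls.

\subsection*{Proof strategy}

In Section~\ref{sec:criterion} we describe $\Z^d$-maximality as a covering property: the integral points outside $P$ must lie in certain open cones attached to the integral points of $P$. For a blocked facet the cone is a halfspace. Our constructions use smaller cones that are still wide enough.

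In Section~\ref{sec:cyclic} we attach a polytope to a cyclic sequence of $d+1$ integers and reduce the covering property to sign conditions on continuants. Suitable sequences give Theorem~\ref{thm:main} for $d\neq6$. Section~\ref{sec:six} settles $d=6$ by stacking two copies of the five-dimensional example. Section~\ref{sec:four} contains the four-dimensional example needed for Theorem~\ref{thm:range}. In Section~\ref{sec:empty} we perturb a lattice-free simplex so that the points blocking its facets move slightly outside and become vertices. No proof relies on a computer.

Several ingredients come from earlier work. Lemma~\ref{lem:cycle} is a form of the cycle lemma \cite{DM47}. Mayrhofer, Schade and Weltge \cite{MSW21} used it to show that simplices with cyclically monotone facet normals are lattice-free, and we use it in the same way. The points $v_i$ in Section~\ref{sec:cyclic} are variants of the vertices of the circulant simplices of Doolittle, Katth\"an, Nill and Santos \cite{DKNS21}. The parametrization in Lemma~\ref{lem:gaps} is suggested by the relation between continuants and polygons known from frieze patterns \cite{CC73}.

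\subsection*{Basic notation and terminology}

We use the above terminology for any affine lattice that spans a $d$-dimensional affine space. In Sections~\ref{sec:criterion}--\ref{sec:four} we mostly put $n=d+1$ and work in
\[
H:=\setcond{x\in\R^n}{x_0+\dots+x_{n-1}=1}
\]
with the lattice $H\cap\Z^n$. Indices are read modulo $n$, the unit vectors are $e_0,\dots,e_{n-1}$, and $\alpha_i:=e_i-e_{i-1}$. Affine functions on $H$ are identified with linear functions on $\R^n$. For such a function $f$ we write
\[
c_i:=f(e_i),\qquad \delta_i:=f(\alpha_i)=c_i-c_{i-1}.
\]

For a $d$-dimensional polytope $P$ and $w\in P$, let $C(P,w)$ be the cone of affine functions that are non-negative on $P$ and vanish at $w$. If $w$ lies in the relative interior of a $k$-dimensional face, then $\dim C(P,w)=d-k$. We say that $w$ \emph{covers} a point $z$ if $w$ is an interior point of $\conv(P\cup\{z\})$. Equivalently, $f(z)<0$ for every non-zero $f\in C(P,w)$. A point covered by a boundary point of $P$ does not belong to $P$.

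\section{A criterion for $\Z^d$-maximality}\label{sec:criterion}

\begin{lemma}\label{lem:cover}
A lattice-free polytope $P$ is $\Z^d$-maximal if and only if every $z\in\Z^d\setminus P$ is covered by a point of $P\cap\Z^d$.
\end{lemma}

\begin{proof}
Sufficiency is clear. Let $P$ be $\Z^d$-maximal and $z\in\Z^d\setminus P$. Among the integral points $z'$ of $\conv(P\cup\{z\})\setminus P$, choose one for which $P':=\conv(P\cup\{z'\})$ is inclusion-minimal. The vertex $z'$ is then the only integral point of $P'\setminus P$. Hence an interior integral point of $P'$ belongs to $P$, and it covers $z$.
\end{proof}

This yields the lower bound in Theorem~\ref{thm:empty}.

\begin{proposition}\label{prop:lower}
If $d\ge3$ and $P$ is a $\Z^d$-maximal polytope, then $|P\cap\Z^d|\ge2d+2$.
\end{proposition}

\begin{proof}
Let $V:=P\cap\Z^d$. This set is not contained in a union of $d$ or fewer facets. Indeed, the inequalities of such facets define an unbounded rational polyhedron containing $P$. This polyhedron has an integral point outside $P$, and no point of $V$ would cover it, contrary to Lemma~\ref{lem:cover}.

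Suppose that $|V|\le2d+1$. Let $F$ be any facet and $V':=V\setminus F$, so that $|V'|\le d+1$. Join two points of $V'$ if they lie in a common facet. This graph is connected, because the vertices of $P$ outside $F$ induce a connected subgraph of the edge graph of $P$, and each point of $V'$ shares a facet with such a vertex. As $V'$ is not contained in $d-1$ facets, we must have $|V'|=d+1$, and the graph has no two disjoint edges. So it is a star with a center $c$ and leaves $l_1,\dots,l_d$, and $|V\cap F|=d$. Since $F$ was arbitrary, $P$ is simplicial and $V$ is its vertex set.

All neighbors of the leaves lie in $U:=(V\cap F)\cup\{c\}$, a set of $d+1$ points. A facet through $l_1$ contains all of $U$ except two points $a,b$. Each leaf has at least $d$ neighbors and is therefore adjacent to $a$ or $b$. If one of $l_2,\dots,l_d$ were adjacent to $a$ and another to $b$, we could cover $V$ using one facet through each leaf. So we may assume that none of them is adjacent to $b$. Then $l_2$ and $l_3$ both have the neighbor set $U\setminus\{b\}$. The facets through these two vertices form the boundary complex of a bipyramid, which must be the whole boundary of $P$. This is impossible, as it misses $l_1$.
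\end{proof}

The next lemma splits the lattice into $n$ pieces, each of which we will cover by a single cone.

\begin{lemma}\label{lem:cycle}
\begin{enumerate}[label=(\alph*)]
\item Every $x\in\R^n$ with coordinate sum zero can be written as $x=-\sum_{i\neq j}\tau_i\alpha_i$ for some $j$ and some $\tau_i\ge0$. If $x$ is integral, the $\tau_i$ are integers.
\item Every $z\in H\cap\Z^n$ can be written as $z=e_j-\sum_{i\ne j}\tau_i\alpha_i$ for some $j$ and some integers $\tau_i\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The $\alpha_i$ generate the lattice of integral vectors with sum zero, and $\sum_i\alpha_i=0$. For (a), write $x=\sum_it_i\alpha_i$ and subtract $\max_i t_i$ from all coefficients. For (b), write $z=e_0+\sum_{i=1}^nt_i\alpha_i$ with integers $t_i$, and let $j\in\{1,\dots,n\}$ be the largest index at which $t_i$ is maximal. Then $z=e_j+\sum_it_i'\alpha_i$, where $t'_i=t_i-1$ for $i\le j$ and $t'_i=t_i$ for $i>j$. Now $t_j'=\max_it_i'$, and we subtract this number from all coefficients.
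\end{proof}

\section{Polytopes defined by cyclic sequences}\label{sec:cyclic}

Let $n\ge6$ and $s\in\{1,-2\}$, and let $m=(m_i)$ be an $n$-periodic sequence of integers $m_i\ge2$. Define
\[
v_i:=e_{i+s}-m_i\alpha_i,\qquad P_s(m):=\conv\setcond{e_i,\,v_i}{0\le i<n}\subseteq H .
\]
The segment $E_j:=[e_j,v_{j-s}]$ has the integral point $w_j:=e_j-\alpha_{j-s}$ in its relative interior. The cone $C_j:=C(P_s(m),w_j)$ consists of all $f$ with
\begin{equation}\label{eq:cone}
c_j=0,\qquad \delta_{j-s}=0,\qquad c_i\ge0\ \text{ and }\ m_i\delta_i\le c_{i+s}\ \text{ for all } i.
\end{equation}
The inequality $m_j\delta_j\le c_{j+s}$ is redundant, since $\delta_j=-c_{j-1}\le 0$.

\begin{proposition}\label{prop:suff}
Assume the following.
\begin{enumerate}[label=(\Alph*)]
\item $\dim C_j=d-1$ for every $j$.
\item $\delta_i>0$ for every $j$, every non-zero $f\in C_j$ and every $i\notin\{j,j-s\}$.
\item For every $i$, increasing $m_i$ by one turns some $C_j$ into $\{0\}$.
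\end{enumerate}
Then $P_s(m)$ is a $\Z^d$-maximal polytope. Its integral points lie on the segments $E_j$, and each $E_j$ is contained in an edge.
\end{proposition}

\begin{proof}
Let $P:=P_s(m)$. By (A), each $E_j$ lies in an edge of $P$. Write a given integral point as $z=e_j-\sum_{i\neq j}\tau_i\alpha_i$ according to Lemma~\ref{lem:cycle}(b). If $\tau_i>0$ for some $i\ne j-s$, then $w_j$ covers $z$ by (B). Otherwise $z=e_j-\tau\alpha_{j-s}$ with an integer $\tau\ge 0$. If $\tau\le m_{j-s}$, then $z\in E_j$. If $\tau>m_{j-s}$, then $\conv(P\cup\{z\})$ contains the polytope obtained by increasing $m_{j-s}$ by one, so some $w_k$ covers $z$ by (C). Thus every integral point lies on some $E_j$ or is covered by an integral boundary point of $P$.
\end{proof}

\subsection*{Reduction to continuants}

Let $s=1$. For an $n$-periodic sequence $m$ of positive numbers and an interval $[i,k]$ of integers, the \emph{continuant} $K[i,k]$ is the sum of $\prod_{l\in J}(-1/m_l)$ over all $J\subseteq[i,k]$ without two consecutive elements. We put $K[i,k]=1$ for $k<i$. The \emph{length} of an interval is its number of elements. For $i\le l\le k$,
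\begin{equation}\label{eq:split}
K[i,k]=K[i,l-1]\,K[l+1,k]-\frac1{m_l}\,K[i,l-2]\,K[l+2,k].
\end{equation}
Suppose that $[i,k]$ has length at most $n-2$ and that $K$ is positive on its proper subintervals. By \eqref{eq:split}, this positivity persists when $m_l$ is increased. Moreover, $K[i,k]$ increases with $m_l$ and changes sign when $m_l$ passes the \emph{critical value}
\[
\frac{K[i,l-2]\,K[l+2,k]}{K[i,l-1]\,K[l+1,k]} .
\]

\begin{lemma}\label{lem:green}
Let $s=1$ and $\ell:=n-2$, and let $K$ be positive on all proper subintervals of $[j+1,j+\ell]$. If $K[j+1,j+\ell]<0$, then (A) and (B) hold for $j$. If $K[j+1,j+\ell]>0$, then $C_j=\{0\}$.
\end{lemma}

\begin{proof}
We may take $j=0$. Let $U$ be the $\ell$-dimensional space of all $f$ with $c_0=0$ and $c_{\ell+1}=c_\ell$. Put
\[
y_i(f):=f(v_i)/m_i=c_{i-1}-c_i+c_{i+1}/m_i .
\]
By \eqref{eq:cone}, $C_0$ consists of the $f\in U$ with all $c_i\ge0$ and $y_1(f),\dots,y_\ell(f)\ge0$. Comparing coefficients with the help of \eqref{eq:split} gives
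\begin{equation}\label{eq:identity}
\sum_{i=1}^{\ell}K[1,i-2]\,y_i(f)=-K[1,\ell]\,c_\ell\qquad(f\in U).
\end{equation}
Define $L_0:=0$, $L_i:=m_1\cdots m_{i-1}K[1,i-2]$ for $1\le i\le \ell+1$, and $R_i:=K[i+1,\ell]$ for $0\le i\le\ell+1$. Both sequences are positive for $1\le i\le \ell+1$. Both satisfy the recurrence $X_i-X_{i-1}=X_{i+1}/m_i$ for $1\le i\le\ell$, so they are strictly increasing on $[0,\ell]$.

For $1\le k\le\ell$ let $f^{(k)}\in U$ have the values $c_i=L_iR_k$ for $i\le k$ and $c_i=L_kR_i$ for $i\ge k$. Then $\delta_1,\dots,\delta_\ell>0$, and $y_i(f^{(k)})=0$ for $i\in[1,\ell]\setminus\{k\}$. By \eqref{eq:identity}, $y_k(f^{(k)})$ has the sign of $-K[1,\ell]$. In particular, the $f^{(k)}$ form a basis of $U$.

If $K[1,\ell]<0$, then $C_0$ is the cone generated by this basis, which gives (A) and (B). If $K[1,\ell]>0$, then each $f\in C_0$ is a non-positive combination of the $f^{(k)}$, and $c_i\ge0$ forces $f=0$.
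\end{proof}

We call an $n$-periodic sequence of integers $m_i\ge2$ \emph{admissible} if
\begin{enumerate}[label=(\roman*)]
\item $K$ is positive on all intervals of length less than $n-2$,
\item $K$ is negative on all intervals of length $n-2$, and
\item for each $i$, increasing $m_i$ by one makes $K$ positive on some interval of length $n-2$.
\end{enumerate}
By Lemma~\ref{lem:green}, Proposition~\ref{prop:suff} applies to $P_1(m)$ whenever $m$ is admissible.

\subsection*{Construction of admissible sequences}

\begin{lemma}\label{lem:periodic}
The sequences $(2,5,2,5,2,5)$ and $(2,4,7,2,11,2,4,7,2,11)$ are admissible for $n=6$ and $n=10$, respectively.
\end{lemma}

\begin{proof}
The quotients $t_k:=K[j+1,j+k]/K[j+1,j+k-1]$ satisfy $t_0=1$ and $t_k=1-1/(m_{j+k}t_{k-1})$. The following table lists them for all intervals of length $n-2$ and proves (i) and (ii).
\[
\renewcommand{\arraystretch}{1.35}
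\begin{array}{l|l}
m_{j+1},\dots,m_{j+n-2} & t_1,\dots,t_{n-2}\\ \hline
2,5,2,5 & \frac12,\ \frac35,\ \frac16,\ -\frac15\\
5,2,5,2 & \frac45,\ \frac38,\ \frac7{15},\ -\frac1{14}\\ \hline
2,4,7,2,11,2,4,7 & \frac12,\ \frac12,\ \frac57,\ \frac3{10},\ \frac{23}{33},\ \frac{13}{46},\ \frac3{26},\ -\frac5{21}\\
4,7,2,11,2,4,7,2 & \frac34,\ \frac{17}{21},\ \frac{13}{34},\ \frac{109}{143},\ \frac{75}{218},\ \frac{41}{150},\ \frac{137}{287},\ -\frac{13}{274}\\
7,2,11,2,4,7,2,11 & \frac67,\ \frac5{12},\ \frac{43}{55},\ \frac{31}{86},\ \frac{19}{62},\ \frac{71}{133},\ \frac9{142},\ -\frac{43}{99}\\
2,11,2,4,7,2,11,2 & \frac12,\ \frac9{11},\ \frac7{18},\ \frac5{14},\ \frac35,\ \frac16,\ \frac5{11},\ -\frac1{10}\\
11,2,4,7,2,11,2,4 & \frac{10}{11},\ \frac9{20},\ \frac49,\ \frac{19}{28},\ \frac5{19},\ \frac{36}{55},\ \frac{17}{72},\ -\frac1{17}
\end{array}
\]
In the first row, the entries $5,2$ in positions two and three have the critical values $\frac{16}3,\frac{25}{12}$. In the fourth row, the entries $7,2,11,2,4$ in positions two to six have the critical values $\frac{160}{21},\frac{693}{340},\frac{34}3,\frac{220}{109},\frac{1526}{375}$. Each exceeds its entry by less than one, so (iii) follows by periodicity.
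\end{proof}

For larger $n$ we use a parametrization in which the continuants factor.

\begin{lemma}\label{lem:gaps}
Let $g_1,\dots,g_{n-1}>\tau>0$. Put $G_k:=g_1+\dots+g_k$, $S:=G_{n-1}$ and $g_0:=\tau-S$, and extend $(g_i)$ periodically. Define
\[
\mu_i:=\Bigl(1+\frac{g_i}{g_{i-1}}\Bigr)\Bigl(1+\frac{g_i}{g_{i+1}}\Bigr),\qquad
\mu^*:=\mu_0\Bigl(1+\min_{1\le k\le n-2}\frac{\tau(S-\tau)}{(G_k-\tau)(S-G_k-\tau)}\Bigr).
\]
Assume that all $\mu_i$ are integers $\ge2$, that $\mu^*\notin\Z$, and that
\begin{equation}\label{eq:size}
\tau\le S/8,\qquad g_i\le S/4,\qquad 8\tau\mu_ig_i<S^2\qquad(1\le i\le n-1).
\end{equation}
Then $(\lfloor\mu^*\rfloor,\mu_1,\dots,\mu_{n-1})$ is admissible.
\end{lemma}

\begin{proof}
We first consider the continuants of the sequence $\mu$. For $k>i$ we have
\begin{equation}\label{eq:product}
K[i+1,k-1]=(g_i+\dots+g_k)\,\frac{\prod_{l=i+1}^{k-1}g_l}{\prod_{l=i}^{k-1}(g_l+g_{l+1})}.
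\end{equation}
This is immediate for lengths $0$ and $1$. The induction step uses $K[i+1,k]=K[i+1,k-1]-K[i+1,k-2]/\mu_k$ and the identity
\[
(g_k+g_{k+1})(g_i+\dots+g_k)-g_{k+1}(g_i+\dots+g_{k-1})=g_k(g_i+\dots+g_{k+1}).
\]

Let $[i,k]$ have at most $n$ elements. If it contains no multiple of $n$, all factors in \eqref{eq:product} are positive. Otherwise the fraction has one or three negative factors, since $g_0$, $g_0+g_1$ and $g_{-1}+g_0$ are negative. In this case $g_i+\dots+g_k$ equals $\tau>0$ if it has $n$ terms, and is negative if it has fewer. Hence $\mu$ satisfies (i) and (ii).

Now let $i\in[j+1,j+n-2]$, and put $A:=g_j+\dots+g_i$ and $B:=g_i+\dots+g_{j+n-1}$, so that $A+B=\tau+g_i$. By \eqref{eq:product}, the critical value of $\mu_i$ in this interval is
\begin{equation}\label{eq:critical}
\mu_i\,\frac{(A-g_i)(B-g_i)}{AB}=\mu_i\Bigl(1-\frac{\tau g_i}{AB}\Bigr).
\end{equation}
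For $i=n$ and $2\le j\le n-1$ we have $A=\tau-G_{j-1}$ and $B=\tau-(S-G_{j-1})$. So $\mu^*$ is the least critical value of $\mu_0$. Since $\mu_0\le\lfloor\mu^*\rfloor<\mu^*<\lfloor\mu^*\rfloor+1$, replacing $\mu_0$ by $\lfloor\mu^*\rfloor$ preserves (i) and (ii) and gives (iii) for the index $0$.

Finally let $1\le i\le n-1$. Reversing the sequence if necessary, we may assume that $G_{i-1}\ge(S-g_i)/2$; in particular $i\ge2$. For $j=1$, \eqref{eq:size} gives
\[
-AB=(G_{i-1}+g_i)(G_{i-1}-\tau)\ge\tfrac14(S+g_i)(S-g_i-2\tau)\ge S^2/8.
\]
Thus the critical value \eqref{eq:critical} is less than $\mu_i+1$. This proves (iii) for the index $i$, a property which persists when $\mu_0$ is increased.
\end{proof}

\begin{proposition}\label{prop:admissible}
Admissible sequences exist for $n=9$ and for all $n\ge12$.
\end{proposition}

\begin{proof}
For $n=9,12,13$, the following data satisfy the assumptions of Lemma~\ref{lem:gaps}.
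{\small
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|l|c}
g_1,\dots,g_{n-1}&\tau&\mu_0;\ \mu_1,\dots,\mu_{n-1}&\mu^*\\ \hline
21,15,20,10,10,20,15,21&6&25;\ 2,3,7,3,3,7,3,2&\frac{121}4\\
14,6,15,15,15,15,15,15,15,6,14&5&81;\ 3,2,7,4,4,4,4,4,7,2,3&\frac{468}5\\
28,12,30,30,30,15,15,30,30,30,12,28&10&81;\ 3,2,7,4,6,3,3,6,4,7,2,3&\frac{841}9
\end{array}
\]}%
Now let $n=14+4k+\rho$ with $k\ge0$ and $\rho\in\{0,1,2,3\}$, and put $\gamma:=14\cdot2^k$. Let
\[
A_k:=(6\gamma,\ 2\gamma,\ \gamma,\gamma,\ \tfrac\gamma2,\tfrac\gamma2,\ \dots,\ 28,28,\ 14),
\]
where $A_0=(84,28,14)$. This string has $2k+3$ entries and sum $12\gamma-42$. Let $(g_1,\dots,g_{n-1})$ be the concatenation of $A_k$, $6$, $B_\rho$, $6$ and the reverse of $A_k$, where $B_\rho$ is the following string with sum $75$.
\[
\begin{array}{c|l|l}
\rho&B_\rho&\text{corresponding values }\mu_i\\ \hline
0&15,15,15,15,15&7,4,4,4,7\\
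1&15,5,10,15,15,15&14,2,5,5,4,7\\
2&15,5,10,10,5,15,15&14,2,6,6,2,8,7\\
3&15,5,4,6,10,5,15,15&14,3,3,4,8,2,8,7
\end{array}
\]
Take $\tau:=3$. Then $S=24\gamma+3$, $g_0=-24\gamma$ and $\mu_0=9$. Along $A_k$ the values $\mu_i$ are $3,4$, then $k$ pairs $3,6$, then $5$. At the two entries $6$ next to $B_\rho$ we have $\mu_i=2$. Since $g_i\le6\gamma$ and $\mu_ig_i\le18\gamma$, condition \eqref{eq:size} holds. Finally, the partial sum $12\gamma-42$ shows that
\[
0<\mu^*-9\le\frac{9\cdot3\cdot24\gamma}{(8\gamma)^2}<1 .
\]
So $\mu^*\notin\Z$, and Lemma~\ref{lem:gaps} applies.
\end{proof}

\subsection*{Two further dimensions}

For $n=8$ and $n=11$ we use $s=-2$ and a constant sequence.

\begin{proposition}\label{prop:constant}
Let $s=-2$. Conditions (A)--(C) hold for $n=8$ with all $m_i=3$, and for $n=11$ with all $m_i=4$.
\end{proposition}

\begin{proof}
Write $m$ for the common value. By symmetry it suffices to study $C_0$, which is given by
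\[
c_0=0,\qquad c_1=c_2,\qquad c_i\ge0,\qquad mc_1\le c_{n-1},\qquad c_i\le c_{i-1}+c_{i-2}/m\quad(3\le i\le n-1).
\]
Let $Y_{-1}=Y_0=1$ and $Y_i=Y_{i-1}+Y_{i-2}/m$. In the two cases, $Y_0,\dots,Y_{n-3}$ are
\[
1,\ \tfrac43,\ \tfrac53,\ \tfrac{19}9,\ \tfrac83,\ \tfrac{91}{27}
\qquad\text{and}\qquad
1,\ \tfrac54,\ \tfrac32,\ \tfrac{29}{16},\ \tfrac{35}{16},\ \tfrac{169}{64},\ \tfrac{51}{16},\ \tfrac{985}{256},\ \tfrac{1189}{256}.
\]
In both cases
\begin{equation}\label{eq:Y}
Y_iY_{n-4-i}<m<Y_{n-3}<m+1\qquad(0\le i\le n-4).
\end{equation}
Every $f\in C_0$ satisfies $c_i\le Y_{i-2}c_1$ for $1\le i\le n-1$. So $\delta_1=c_1>0$ if $f\ne0$. If such an $f$ had $\delta_k\le0$ for some $3\le k\le n-1$, then $c_{n-1}\le Y_{k-3}Y_{n-1-k}c_1<mc_1$, a contradiction. This proves (B).

If $m_1$ is increased by one, then $(m+1)c_1\le c_{n-1}\le Y_{n-3}c_1$ forces $f=0$, which proves (C).

For (A), compute the numbers $Y_i$ with a parameter slightly larger than $m$, and use them to define $c_i:=Y_{i-2}$ for $1\le i\le n-1$. By \eqref{eq:Y}, this gives a point of the $(n-2)$-dimensional space $\{c_0=0,\ c_1=c_2\}$ at which all remaining inequalities are strict.
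\end{proof}

\section{The case of dimension six}\label{sec:six}

The previous section covers $n=6$ and all $n\ge8$. We obtain the missing dimension $d=6$ from the five-dimensional example.

Let $n=6$ and $P:=P_1(m)$, where $m_i=2$ for odd $i$ and $m_i=5$ for even $i$. By the proof of Lemma~\ref{lem:green}, each cone $C_j$ has four generators. We normalize the $k$-th generator to have the value $1$ at $v_{j+k}$. It vanishes at all $v_i$ with $i\notin\{j,j+k\}$ and has $c_j=\delta_{j-1}=0$. The remaining increments $(\delta_{j+1},\dots,\delta_{j+4})$ are as follows.
\begin{equation}\label{eq:generators}
\begin{array}{l|cccc}
&k=1&k=2&k=3&k=4\\ \hline
j\text{ even}&(7,8,25,10)&(3,3,10,4)&(4,4,12,5)&(1,1,3,1)\\
j\text{ odd}&(1,5,4,10)&(3,12,10,25)&(1,4,3,8)&(1,4,3,7)
\end{array}
\end{equation}

The function $\varphi(x):=x_1+x_2-x_3-x_4$ takes the values $1,-1,-1,3,0,-2$ at $v_0,\dots,v_5$, so $\varphi(P)=[-2,3]$. Since $\varphi(\alpha_2)=0$, the maps
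\[
T_\pm(x):=x\pm(3-\varphi(x))\,\alpha_2
\]
are mutually inverse unimodular transformations of $H$. Put $y_+:=v_2$ and $y_-:=e_3=v_2+5\alpha_2$, as well as $\psi_+:=3-\varphi$ and $\psi_-:=\varphi+2$. Both $\psi_\pm$ map $P$ to $[0,5]$, so
\begin{equation}\label{eq:X}
X_\pm:=y_\pm+T_\pm(P)=\setcond{x+v_2+\psi_\pm(x)\alpha_2}{x\in P}\subseteq P+E_3\subseteq2P .
\end{equation}
In $H\times\R$, with the lattice $(H\cap\Z^6)\times\Z$, we define
\[
\widehat P_\pm:=\conv\Bigl(\{(y_\pm,-1)\}\ \cup\ \bigl(P\times\{0\}\bigr)\ \cup\ \bigl(T_\pm(P)\times\{1\}\bigr)\ \cup\ \{(T_\pm(y_\mp),2)\}\Bigr).
\]

\begin{proposition}\label{prop:six}
$\widehat P_+$ is a $\Z^6$-maximal polytope without blocked facets.
\end{proposition}

\begin{proof}
The unimodular map $(x,t)\mapsto(T_\mp(x),1-t)$ sends $\widehat P_\pm$ to $\widehat P_\mp$. It therefore suffices to prove the following for both signs: every integral point $(x,t)$ with $t\le0$ lies in a face of dimension at most two or is covered by an integral boundary point. We fix a sign and write $\widehat P,T,y,X$ for the corresponding objects, and $(y',2)$ for the top vertex.

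\emph{Case 1: $t=0$.} For $f\in C_j$ consider $F(x,t):=f(x)+tf(y)$. It vanishes at $(y,-1)$ and on $E_j\times\{0\}$. It is non-negative on $P\times\{0\}$ and, by \eqref{eq:X}, on $T(P)\times\{1\}$. Inclusion \eqref{eq:X} for the opposite sign gives $p:=\frac12(y'+e_j)\in T(P)$, so $F(y',2)=2f(p+y)\ge0$. As $\dim C_j=4$, the segment $E_j\times\{0\}$ lies in a face of $\widehat P$ of dimension at most two.

If an integral point $x\in H$ lies on no $E_j$, it is covered by some $w_j$ with respect to $P$. Since $\widehat P$ has points on both sides of $t=0$, the point $(w_j,0)$ then covers $(x,0)$.

\smallskip
It remains to treat $t=-k$ with an integer $k\ge1$. A non-zero element of $C(\widehat P,(w_j,0))$ has the form $F(x,t)=f(x)+\theta t$ with $0\ne f\in C_j$ and $\theta\ge-f(p)$ for all $p\in T(P)$. Hence $(w_j,0)$ covers $(x,-k)$ if there is $q_j\in X$ such that
\begin{equation}\label{eq:test}
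f(x-ky)+kf(q_j)<0\qquad\text{for the four generators $f$ of $C_j$.}
\end{equation}
Using \eqref{eq:X}, we choose these points as follows:
\begin{align*}
\text{sign }+:\quad& q_0=q_1=q_4=q_5=v_2+v_3,\qquad q_2=q_3=v_5+e_3;\\
\text{sign }-:\quad& q_0=q_1=q_3=q_4=v_2+v_5,\qquad q_2=v_3+e_3,\qquad q_5=v_1+v_2+\alpha_2 .
\end{align*}
For both signs, the generators $f$ of $C_j$ satisfy
\begin{equation}\label{eq:slack}
f(q_j)\le1\quad(j=0,1,3,4),\qquad f(q_2)\le\delta_3+1,\qquad f(q_5)\le\delta_2+1 .
\end{equation}
Moreover, the fourth generator of $C_0$ vanishes at $q_0$, and the fourth generator of $C_2$ has the value $1$ at $q_2$.

\emph{Case 2: $k=1$.} The point $(y,-1)$ is a vertex, so let $x\ne y$. By Lemma~\ref{lem:cycle}(a), $x-y=-\sum_i\tau_i\alpha_i$ with non-negative integers $\tau_i$, of which at least one is zero and at least one is positive. If $\tau_j=0$, then $f(x-y)=-\sum_{i=j+1}^{j+4}\tau_i\delta_i$ for $f\in C_j$.

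Suppose that \eqref{eq:test} fails for all $j$. By \eqref{eq:generators} and \eqref{eq:slack}, $\tau_1=0$ implies $\tau_3=\tau_4=\tau_5=0$, and $\tau_3=0$ implies $\tau_5=\tau_0=\tau_1=0$. So if $\tau_1\tau_3=0$, then only $\tau_2$ is positive, and \eqref{eq:test} holds for $j=0$. Hence $\tau_1,\tau_3\ge1$. The choices $j=0$ and $j=4$ now show that $\tau_0,\tau_4\ge1$. Then $j=2$ shows that $\tau_2\ge1$. Therefore $\tau_5=0$, and \eqref{eq:test} holds for $j=5$, a contradiction.

\emph{Case 3: $k\ge2$.} The vector $x-ky+\frac{k-1}2(e_1+e_4)$ has coordinate sum zero. By Lemma~\ref{lem:cycle}(a) there is $j$ such that $f(x-ky)\le-\frac{k-1}{2}(c_1+c_4)$ for all $f\in C_j$. So \eqref{eq:test} follows if $c_1+c_4>4f(q_j)$ for the four generators. This holds by \eqref{eq:generators}, \eqref{eq:slack} and the sentence after \eqref{eq:slack}:
\[
\begin{array}{c|l|l}
j&c_1+c_4&\text{upper bound for }4f(q_j)\\ \hline
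0&57,\ 23,\ 29,\ 7&4,\ 4,\ 4,\ 4\\
1&10,\ 25,\ 8,\ 8&4,\ 4,\ 4,\ 4\\
2&65,\ 26,\ 33,\ 8&32,\ 16,\ 20,\ 4\\
3&21,\ 53,\ 17,\ 16&4,\ 4,\ 4,\ 4\\
4&40,\ 16,\ 20,\ 5&4,\ 4,\ 4,\ 4\\
5&26,\ 65,\ 21,\ 20&20,\ 44,\ 16,\ 16
\end{array}
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $d\ne6$ apply Proposition~\ref{prop:suff}. Its assumptions are provided by Lemma~\ref{lem:periodic} for $d=5,9$, by Proposition~\ref{prop:constant} for $d=7,10$, and by Proposition~\ref{prop:admissible} for $d=8$ and $d\ge11$. For $d=6$ use Proposition~\ref{prop:six}.
\end{proof}

\section{The case of dimension four}\label{sec:four}

Let $n=5$. We specify six functions by their values $(c_0,\dots,c_4)$:
\begin{align*}
f_0&=(0,1,2,4,4), & f_1&=(6,0,1,4,6), & f_2&=(4,4,0,1,2),\\
f_2'&=(3,3,0,1,2), & f_3&=(1,2,2,0,0), & f_4&=(1,2,2,2,0).
\end{align*}
Let $V$ be the set of points of $H\cap\Z^5$ at which all six are non-negative. It contains $e_0,\dots,e_4$.

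\begin{proposition}\label{prop:four}
$P:=\conv(V)$ is a $\Z^4$-maximal polytope with exactly four blocked facets.
\end{proposition}

\begin{proof}
The function $f_j$ has $c_j=0$ and $\delta_i\ge0$ for $i\ne j$, and the same holds for $f_2'$ with $j=2$. Let $z\in H\cap\Z^5$ be a point at which $f_0,f_1,f_3,f_4$ and at least one of $f_2,f_2'$ are non-negative. In the representation of Lemma~\ref{lem:cycle}(b), only those $\alpha_i$ on which $f_j$ vanishes can occur. So $z$ has one of the following forms, with integers $\tau,\tau'\ge0$.
\[
\begin{array}{c|l|l|l|l}
j&z&\text{constraint}&f_2(z)&f_2'(z)\\ \hline
0&e_0-\tau\alpha_4&f_1(z)=6-2\tau\ge0&4-\tau&3-\tau\\
1&e_1-\tau\alpha_0&f_4(z)=2-\tau\ge0&4-2\tau&3-\tau\\
2&e_2-\tau\alpha_1&f_0(z)=2-\tau\ge0&0&0\\
3&e_3-\tau\alpha_2-\tau'\alpha_4&f_1(z)=4-\tau-2\tau'\ge0&1+4\tau-\tau'&1+3\tau-\tau'\\
4&e_4-\tau\alpha_2-\tau'\alpha_3&f_0(z)=4-\tau-2\tau'\ge0&2+4\tau-\tau'&2+3\tau-\tau'
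\end{array}
\]
We draw three conclusions. First, $V$ is finite. Second, at each point of $V$ either one of $f_0,f_1,f_3,f_4$ vanishes, or both $f_2$ and $f_2'$ do. So $P$ is lattice-free, and only the hyperplanes $f_j=0$ with $j\neq2$ can contain blocked facets. Third, under the listed constraints, $f_2(z)\ge0$ is equivalent to $f_2'(z)\ge0$. So at each integral point outside $P$ either one of $f_0,f_1,f_3,f_4$ is negative, or both $f_2$ and $f_2'$ are.

The set $V$ contains the points
\begin{align*}
p_0&=(-2,1,0,0,2),&p_1&=(2,-2,1,0,0),&p_2&=(0,4,-4,1,0),&p_3&=(0,0,2,-2,1),\\
p_4&=(1,0,0,3,-3),&p_5&=(0,0,0,2,-1),&p_6&=(0,4,-4,0,1).
\end{align*}
In each of the following lines, the points on the right are affinely independent and satisfy the indicated equation:
\begin{align*}
f_0&=0:& 13\,(1,0,0,1,-1)&=4p_1+2p_2+2p_3+5p_4,\\
f_1&=0:& 9\,(-1,1,0,0,1)&=5p_0+p_2+2p_3+p_4,\\
f_3&=0:& 17\,(0,0,0,1,0)&=4p_0+4p_1+p_2+8p_5,\\
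f_4&=0:& 18\,(0,0,1,-1,1)&=4p_0+4p_1+9p_3+p_6,\\
f_2=f_2'&=0:& 4\,(1,-1,1,0,0)&=2p_1+p_3+p_5.
\end{align*}
The first four lines exhibit four blocked facets. Since $f_2(p_0)=f_2'(p_4)=0$ and $f_2'(p_0)=f_2(p_4)=1$, the functions $f_2$ and $f_2'$ define two further facets. By the last line, $w=(1,-1,1,0,0)$ lies in the relative interior of their common two-dimensional face, so $C(P,w)$ is generated by $f_2$ and $f_2'$. By the third conclusion, every integral point outside $P$ is covered by one of these five integral points.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}]
If $d\le3$, every $\Z^d$-maximal polytope is $\R^d$-maximal \cite[Theorem~1]{AKW17}. It is then itself strongly blocked, so (a) implies (b). If $Q$ is a strongly blocked polytope, each of its at least $d+1$ facets contains a blocked facet of its integer hull. So (b) implies (c). Finally, (c) fails for $d=4$ by Proposition~\ref{prop:four} and for $d\ge5$ by Theorem~\ref{thm:main}.
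\end{proof}

\section{Polytopes whose integral points are vertices}\label{sec:empty}

Let $d=2r-1$ with $r$ sufficiently large. In this section indices are read modulo $r$, the vector $\one\in\R^r$ has all entries equal to one, and $O$-terms have absolute constants and apply entrywise. We work in the $d$-dimensional affine space of pairs $(u,h)\in\R^r\times\R^r$ with $\sum_bh_b=r$. The lattice $\Lambda$ consists of the pairs with
\[
ru\in\Z^r,\qquad h\in\Z^r,\qquad h_b\equiv r(u_{b+1}-u_b)\equiv h_0\pmod r\quad\text{for all }b .
\]

Let $t$ be the cyclic shift $e_b\mapsto e_{b+1}$ of $\R^r$. Choose $i\in\{0,2,4,6,8\}$ and $L\in\Z$ with $5L+i=r-1$, and put $D:=t^L(1-t)^2$. We introduce new \emph{coordinates}
\[
\xi:=(1+D/r)^{-1}u,\qquad\eta:=h-\xi .
\]
These $2r$ numbers sum to $r$. They are $r$ times the barycentric coordinates with respect to the simplex $\Sigma$ with the vertices $(u,h)=(0,re_b)$ and $(u,h)=(re_b+De_b,re_b)$. These vertices lie in $\Lambda$.

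Let $u^0:=\frac1r(0,1,\dots,r-1)$ and $u^1:=u^0+\frac1r\one$. Let $W\subseteq\Lambda$ consist of the $2r$ points $(t^bu^0,\one)$ and $(t^bu^1,\one)$. Without the term $D/r$, these points would block the facets of $\Sigma$.

\begin{lemma}\label{lem:W}
Each point of $W$ has exactly one negative coordinate, and each of the $2r$ coordinates is negative at exactly one point of $W$. The negative coordinates are at least $-200r^{-5}$, and all others lie in $[\frac1{2r},2]$.
\end{lemma}

\begin{proof}
Since $(1-t)u^0=\frac1r\one-e_0$, the vector $\xi^0$ belonging to $u^0$ is
\[
\xi^0=u^0+\sum_{k\ge1}(-1)^{k-1}r^{-k}\,t^{kL}(1-t)^{2k-1}e_0 .
\]
The terms with $k\le4$ are $O(r^{-1})$ and are supported on $[L,4L+7]$, where $u^0_b\in[\frac16,\frac56]$. The terms with $k\ge6$ sum to $O(r^{-6})$. The term with $k=5$ is $O(r^{-5})$. It has the entry $\binom9ir^{-5}$ in position $r-1$ and the entry $-\binom9{i+1}r^{-5}$ in position $0$. As $D\one=0$, the vector belonging to $u^1$ is $\xi^0+\frac1r\one$. Hence the only negative coordinate of $(u^0,\one)$ is $\xi_0$, the only negative coordinate of $(u^1,\one)$ is $\eta_{r-1}$, and the stated bounds hold. The rest follows by cyclic symmetry.
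\end{proof}

\begin{lemma}\label{lem:near}
If all coordinates of $(u,h)\in\Lambda$ are at least $-\beta$, where $\beta:=500r^{-3}$, then $(u,h)$ is a vertex of $\Sigma$ or belongs to $W$.
\end{lemma}

\begin{proof}
The integers $h_b=\xi_b+\eta_b$ are non-negative and congruent modulo $r$, and they sum to $r$. So $h=re_a$ for some $a$, or $h=\one$.

\emph{Case 1: $h=re_a$.} Then $|\xi_b|\le\beta$ for $b\ne a$, and $-\beta\le\xi_a\le r+\beta$. Therefore
\[
u=\xi_a(e_a+De_a/r)+O(r^{-3}).
\]
All but four entries of $u$ are thus $O(r^{-3})$, and they vanish because $ru\in\Z^r$. The entries of $u$ are congruent modulo $1$, so $u\in\Z^r$. Now $u_{a+L}=\xi_a/r+O(r^{-3})$ shows that $\xi_a$ is within $O(r^{-2})$ of $0$ or $r$. Hence $u=0$ or $u=re_a+De_a$.

\emph{Case 2: $h=\one$.} Then $\xi\in[-\beta,1+\beta]^r$, so the entries of $D\xi$ have absolute value at most $2+4\beta$. The integers $ru_b=r\xi_b+(D\xi)_b$ therefore lie in $[-2,r+2]$. After a cyclic shift we have $ru_b\equiv b\pmod r$, so $u_b=b/r$ for $3\le b\le r-3$.

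For $|b|\le2$, the entry $(Du)_b$ is a second difference of $u$ within this range and thus vanishes. Hence $(D\xi)_b=-(D^2\xi)_b/r=O(r^{-1})$ and $u_b=\xi_b+O(r^{-2})$. This forces $0\le u_b\le1$. So $u_b=b/r$ for $1\le b\le r-1$ and $u_0\in\{0,1\}$, that is, $u=u^0$ or $u=tu^1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:empty}]
The lower bound is Proposition~\ref{prop:lower}. For the construction, let $P:=\conv(\Sigma\cup W)$. By Lemma~\ref{lem:W}, each point of $W$ is the unique minimizer of a coordinate on $P$, and each vertex of $\Sigma$ is the unique maximizer of one. So $P$ has $4r=2d+2$ vertices.

Let $z\in\Lambda$ be none of these vertices. By Lemma~\ref{lem:near}, its least coordinate is $-\mu$ with $\mu>\beta$, and all its coordinates are at most $r+2r\mu$. Let $w\in W$ have its negative coordinate $-\varepsilon$ in the same position, and put $\kappa:=\mu/\varepsilon$. Consider the coordinate vector $\kappa w-z$. It is zero in this position, and by Lemma~\ref{lem:W} its other entries are at least
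\[
\frac{\kappa}{2r}-r-2r\mu\ \ge\ \mu\Bigl(\frac{r^4}{400}-2r\Bigr)-r\ >\ 0 .
\]
Thus $w$ is a convex combination, with positive coefficients, of $z$ and the vertices of a facet of $\Sigma$. These $d+1$ points are affinely independent, so $w$ covers $z$. Since $w$ is a vertex of $P$, it follows that $z\notin P$. Hence the vertices are the only points of $\Lambda$ in $P$, and $P$ is maximal with respect to $\Lambda$.
\end{proof}

\begin{remark}
By \cite{AKW17} and Theorem~\ref{thm:main}, $\Z^d$-maximal polytopes without blocked facets do not exist for $d\le3$ and exist for all $d\ge5$. We have not been able to decide the case $d=4$, where Proposition~\ref{prop:four} only shows that the blocked facets need not determine the polytope. We also do not know whether the construction in Theorem~\ref{thm:empty} has an analogue in even dimensions, or what the least dimension is in which a $\Z^d$-maximal polytope can have no integral points besides its vertices.
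\end{remark}

\begin{thebibliography}{DKNS21}

\bibitem[Ave18]{Ave18}
G.~Averkov, \emph{Difference between families of weakly and strongly maximal integral lattice-free polytopes}, arXiv:1807.06327 (2018).

\bibitem[AKW17]{AKW17}
G.~Averkov, J.~Kr\"umpelmann and S.~Weltge, \emph{Notions of maximality for integral lattice-free polyhedra: the case of dimension three}, Math. Oper. Res. \textbf{42} (2017), 1035--1062; arXiv:1509.05200.

\bibitem[AWW11]{AWW11}
G.~Averkov, C.~Wagner and R.~Weismantel, \emph{Maximal lattice-free polyhedra: finiteness and an explicit description in dimension three}, Math. Oper. Res. \textbf{36} (2011), 721--742.

\bibitem[CC73]{CC73}
J.~H. Conway and H.~S.~M. Coxeter, \emph{Triangulated polygons and frieze patterns}, Math. Gaz. \textbf{57} (1973), 87--94 and 175--183.

\bibitem[DW12]{DW12}
A.~Del Pia and R.~Weismantel, \emph{On convergence in mixed integer programming}, Math. Program. \textbf{135} (2012), 397--412.

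\bibitem[DKNS21]{DKNS21}
J.~Doolittle, L.~Katth\"an, B.~Nill and F.~Santos, \emph{Empty simplices of large width}, arXiv:2103.14925 (2021).

\bibitem[DM47]{DM47}
A.~Dvoretzky and T.~Motzkin, \emph{A problem of arrangements}, Duke Math. J. \textbf{14} (1947), 305--313.

\bibitem[Lov89]{Lov89}
L.~Lov\'asz, \emph{Geometry of numbers and integer programming}, Mathematical Programming: Recent Developments and Applications, Kluwer, 1989, pp.~177--201.

\bibitem[MSW21]{MSW21}
L.~Mayrhofer, J.~Schade and S.~Weltge, \emph{Lattice-free simplices with lattice width $2d-o(d)$}, arXiv:2111.08483 (2021).

\bibitem[NZ11]{NZ11}
B.~Nill and G.~M. Ziegler, \emph{Projecting lattice polytopes without interior lattice points}, Math. Oper. Res. \textbf{36} (2011), 462--467.

\end{thebibliography}

\end{document}
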